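# Leggett-Garg inequalities of all orders in decohering $B$ and $K$ meson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much decoherence is needed to remove every violation of the Leggett-Garg inequalities (LGIs) in neutral mesons, for any number and choice of measurement times. Decay, the width difference $\Delta\Gamma$ and $CP$ violation are treated exactly. For $B_d$ and $B_s$ mesons the threshold for the decoherence parameter is $\lambda_c=\sqrt{\Delta m^2-\Delta\Gamma^2/4}$. Below it, a three-time LGI is violated. From $\lambda_c$ up to a much larger value set by $CP$ violation, an explicit classical process reproduces all two-time correlators, so that LGIs of all orders hold. Kaons have no threshold: some three-time LGI is violated at every decoherence strength that the model allows. This persistence is caused by $CP$ violation, and no LGI built from a single flavor observable can reveal it.

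## I. INTRODUCTION

Correlations between measurements made at different times can separate quantum dynamics from classical dynamics. If a system always has definite properties, and these can be read without disturbing it, then the outcomes at all times have a joint probability distribution. For outcomes $\pm1$ at times $t_0<t_1<t_2$, the two-time correlators then obey the Leggett-Garg inequality (LGI) [1,2]

$$K_3=C_{01}+C_{12}-C_{02}\le 1. \tag{1}$$

Equation (1) is the first member of an infinite hierarchy. With $n$ times, the tight LGIs are the facets of the cut polytope [3], and higher members can be violated when all three-time LGIs hold [3,4]. Complete sets of inequalities are known for a cycle of correlators [5] and for many-valued variables at three times [6]. Decoherence thresholds for the three-time LGI of a stable qubit were found by Emary [7].

Gangopadhyay, Home and Sinha Roy showed that kaons violate a four-time LGI, and that $CP$ violation slightly enhances the effect [8]. The work closest to ours is that of Naikoo, Alok and Banerjee [9]. They evaluated $K_3$ for $K$, $B_d$ and $B_s$ mesons with a decoherence parameter $\lambda$, using one flavor observable and equally spaced times. They found violations at small $\lambda$, which decoherence reduces. Wigner and Clauser-Horne forms were examined in Ref. [10]. Blasone et al. found no violation for kaons with the other flavor observable, although no-signaling in time fails [11]. These studies test selected inequalities. They leave open when the correlators admit a classical description.

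In this work we answer that question in the model of Ref. [9]. For $B$ mesons we obtain the exact threshold of the whole hierarchy. For kaons we show that $CP$ violation eliminates the threshold. The main step is to construct classical jump processes that match the quantum correlators at all pairs of times.

The paper is organized as follows. Section II gives the dynamics and the correlators. Section III derives the violations and constructs the classical processes. The results are stated and discussed in Sec. IV, and Sec. V concludes.

## II. $B$ AND $K$ MESONS AS OPEN QUANTUM SYSTEMS

### A. Time evolution

We use the dynamical semigroup $\Phi_t$ of Caban et al. [12], as in Ref. [9]. The Hilbert space is spanned by $|B^0\rangle$, $|\bar B^0\rangle$ and a stationary vacuum $|0\rangle$, which receives the probability lost by decay. The mass eigenstates are $|B_{L,H}\rangle=p|B^0\rangle\pm q|\bar B^0\rangle$, with $|p|^2+|q|^2=1$, and

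$$\Phi_t:\quad |B_j\rangle\langle B_j|\mapsto e^{-\Gamma_jt}|B_j\rangle\langle B_j|,\qquad |B_L\rangle\langle B_H|\mapsto e^{-(\Gamma+\lambda-i\Delta m)t}|B_L\rangle\langle B_H|, \tag{2}$$

up to multiples of $|0\rangle\langle0|$. Here $\Gamma$ is the mean width. Kaons are described in the same way.

The meson is produced at $t=0$ with a definite flavor, labeled $+$. The other flavor is labeled $-$ and the vacuum $0$. Let $r=|q/p|^2$ for an initial $B^0$, and $r=|p/q|^2$ for an initial $\bar B^0$. We write

$$\omega=\Delta m,\qquad g=\frac{|\Delta\Gamma|}{2},\qquad w_+=1,\quad w_-=r,\qquad \delta=\frac{1-r}{1+r},$$

$$N(t)=\cosh gt,\qquad c(t)=e^{-\lambda t}\cos\omega t .$$

We call $\lambda$ *admissible* if $\Phi_t$ is completely positive. The short-time limit of the positivity condition in Ref. [12] gives the necessary condition

$$\delta^2\left[(\Gamma+\lambda)^2+\omega^2\right]\le\Gamma^2-g^2. \tag{3}$$

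### B. Two-time correlations

Let $\Pi_a$ project on the level $a\in\{+,-,0\}$, and let $Q_a=2\Pi_a-\mathbb 1$. Up to sign, these are all the dichotomic observables diagonal in this basis. Suppose that $Q_a$ is measured at time $s$, with the Lüders rule, and $Q_b$ at time $t\ge s$. Since $\Pi_a\rho\Pi_a-(\mathbb 1-\Pi_a)\rho(\mathbb 1-\Pi_a)=\frac12\{Q_a,\rho\}$, the correlator is

$$C_{ab}(s,t)=1-2P_a(s)-2P_b(t)+4W_{ab}(s,t). \tag{4}$$

Here $P_a(t)={\rm Tr}[\Pi_a\rho(t)]$, and

$$W_{ab}(s,t)={\rm Tr}\left[\Pi_b\,\Phi_{t-s}\left(\tfrac12\{\Pi_a,\rho(s)\}\right)\right]$$

is the two-time quasiprobability used by Halliwell [6,13].

To evaluate it, let $S=\sqrt2\,{\rm diag}(p,q)$. On the meson block, $\Phi_t(SXS^\dagger)=S\,\Phi^0_t(X)S^\dagger$, where $\Phi^0_t$ is the evolution for $p=q$. The matrix $S$ commutes with $\Pi_\pm$, so $CP$ violation only multiplies $W_{ab}$, for $a,b=\pm$, by $w_b$.

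Now write $X=\frac12(n+\vec x\cdot\vec\sigma)$, with $\sigma_z=\Pi_+-\Pi_-$. The map $e^{\Gamma t}\Phi_t^0$ rotates $(n,x_1)$ hyperbolically through $gt$. It rotates $(x_2,x_3)$ through $\omega t$ and damps this pair by $e^{-\lambda t}$. Also $\frac12\{\Pi_a,X\}=\frac12X+\frac a4(x_3+n\sigma_z)$. For $a,b=\pm$ we therefore have

$$P_a(t)=\tfrac12w_ae^{-\Gamma t}\left[N(t)+a\,c(t)\right],$$

$$W_{ab}(s,t)=\tfrac14w_be^{-\Gamma t}\left[N(t)+b\,c(t)+a\,c(s)N(t-s)+ab\,N(s)c(t-s)\right]. \tag{5}$$

The other entries are $W_{a0}=P_a(s)-W_{a+}-W_{a-}$, $W_{0\pm}=0$ and $W_{00}=P_0(s)$.

## III. TEMPORAL QUANTUM CORRELATIONS IN $B/K$ SYSTEMS

By an LGI we mean any inequality among finitely many correlators (4) and averages $\langle Q_a\rangle$ that holds for every stochastic process $F(t)\in\{+,-,0\}$. We call the correlations *classical* if there is such a process with

$${\rm Prob}\left[F(s)=a,\ F(t)=b\right]=W_{ab}(s,t)\qquad\text{for all }0\le s\le t .$$

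Classical correlations satisfy every LGI of every order.

### A. Violated Leggett-Garg inequalities

Measuring $Q_+$, $-Q_a$ and $Q_b$ at the times $0$, $s$ and $t$ gives, by Eq. (4),

$$K_3=1-4W_{ab}(s,t). \tag{6}$$

Any negative $W_{ab}$ is thus a violation of Eq. (1). We shall use four tests.

*The initial flavor.* Measure $Q_+$ at $0,t,2t$, as in Ref. [11]. Since $W_{0+}=0$, we get

$$K_3=1-4W_{-+}(t,2t)=1+(\omega^2-g^2-\lambda^2)t^2+O(t^3). \tag{7}$$

*The opposite flavor.* Measure $Q_-$ at $0,t,2t$, as in Ref. [9]. Equation (5) gives $W_{--}(t,2t)=\frac12P_-(2t)$, so

$$K_3=1-4P_-(t)+2P_-(2t)=1+r(\omega^2+g^2-\lambda^2-2\Gamma\lambda)t^2+O(t^3). \tag{8}$$

*Flavor followed by decay, at early times.* For $r=1$, the same expansions give

$$4W_{-0}(t,2t)=2(\Gamma\lambda-g^2)t^2+O(t^3). \tag{9}$$

*Flavor followed by decay, at late times.* Let $g>0$, and choose $a=\pm$ so that $a\delta=-|\delta|$. Using $w_b=(1+b\delta)/(1+\delta)$ in Eq. (5), we find

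$$\lim_{s\to\infty}4(1+\delta)e^{(\Gamma-g)s}\,W_{a0}(s,s+u)=1-e^{-(\Gamma-g)u}-|\delta|\left[1-e^{-(\Gamma+\lambda)u}\cos\omega u\right]. \tag{10}$$

The right side is negative for small $u>0$ whenever

$$|\delta|(\Gamma+\lambda)>\Gamma-g . \tag{11}$$

In that case Eq. (6) exceeds one for such $u$ and all sufficiently large $s$.

### B. Classical processes with decay

Consider a Markov jump process with bounded, time-dependent rates $R_{ik}$, and with finitely many living states on any bounded time interval. A living state $i$ carries a flavor $\sigma_i=\pm1$ and two numbers $\beta_i(t)\le g$ and $y_i$. It decays to the vacuum at rate $\Gamma-\beta_i$. We set $F=\sigma$ before the decay and $F=0$ after it.

For a function $f$ that vanishes on the vacuum, $\frac{d}{dt}\left(e^{\Gamma t}\langle f\rangle\right)=e^{\Gamma t}\langle\mathcal Lf\rangle$, where

$$(\mathcal Lf)_i=\partial_tf_i+\sum_kR_{ik}(f_k-f_i)+\beta_if_i$$

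and the sum runs over living states. In particular $\mathcal L1=\beta$. Suppose that in every living state

$$\mathcal L\beta=g^2,\qquad \mathcal L\sigma=-\sigma(\lambda+y),\qquad \mathcal L(\sigma y)=\sigma(\omega^2-\lambda y). \tag{12}$$

Then the pairs $(1,\beta)$ and $(\sigma,\sigma y)$ obey closed linear equations. Conditional on the state $i$ at time $s$, the solutions are

$$\begin{aligned}{\rm Prob}[\text{alive at }s+u]&=e^{-\Gamma u}\left[N(u)+\beta_i(s)\,\frac{\sinh gu}{g}\right],\\ \langle\sigma(s+u)\rangle&=\sigma_i\,e^{-\Gamma u}\left[c(u)-y_i\,e^{-\lambda u}\,\frac{\sin\omega u}{\omega}\right].\end{aligned} \tag{13}$$

Let the process start with $\sigma=1$ and $\langle\beta\rangle=\langle y\rangle=0$. Its survival probability is then $e^{-\Gamma t}N(t)$, and $\langle\sigma(t)\rangle=e^{-\Gamma t}c(t)$. Suppose finally that

$$\langle\sigma\beta\rangle=0,\qquad\langle y\rangle=0\qquad\text{at all times}. \tag{14}$$

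Multiplying Eq. (13) by $\sigma_i$ and averaging gives

$$\langle\sigma(s)\,1_{\text{alive at }t}\rangle=e^{-\Gamma t}c(s)N(t-s),\qquad\langle\sigma(s)\sigma(t)\rangle=e^{-\Gamma t}N(s)c(t-s).$$

These four moments are the four terms of Eq. (5). Hence **Eqs. (12) and (14), with this initial condition, imply classical correlations for $r=1$.**

Two standard operations extend such a model.

*Raising $\lambda$.* Given a model at $\lambda_0$, multiply $\sigma$ by an independent sign that starts at $+1$ and flips at rate $(\lambda-\lambda_0)/2$. In all four moments this replaces $c(u)$ by $e^{-(\lambda-\lambda_0)u}c(u)$. We obtain a model for any $\lambda\ge\lambda_0$.

*Including $CP$ violation.* Apply a Doob transform: multiply each rate from flavor $a$ to flavor $-a$ by $w_{-a}/w_a$, and adjust the decay rates so that the total exit rate of each state is unchanged. Along a surviving path that ends in flavor $b$, these factors multiply to $w_b$, as Eq. (5) requires. If the total flavor-changing rate of each state was at most $j$, the new decay rates are nonnegative provided

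$$(\bar r-1)\,j\le\Gamma-g,\qquad\bar r=\max(r,1/r). \tag{15}$$

### C. A classical process for $B$ mesons

Let $\lambda=\lambda_c=\sqrt{\omega^2-g^2}$, and assume $g\le\lambda_c/10$. Choose units with $\lambda_c=1$, and put $\Lambda=1+g$ and $\kappa=1-g$. Then $\omega^2=1+g^2$, $\omega^2-\kappa=g\Lambda$ and $\omega^2+\kappa\Lambda=2$.

There are four living states for each flavor $a=\pm$.

| State | $\beta$ | $y$ | Jumps and their rates |
|---|---|---|---|
| $U_a$ | $0$ | $-1$ | to $V_a$: $\omega^2$; to $U_a^*$: $g$ |
| $V_a$ | $0$ | $1$ | to $U_{-a}$: $\kappa+v_a$; to $V_a^*$: $v_a$; to $U^*_{-a}$: $g-v_a$ |
| $U_a^*$ | $g$ | $-\Lambda$ | to $V_a^*$: $\Lambda-g/\Lambda$ |
| $V_a^*$ | $g$ | $\Lambda$ | to $U^*_{-a}$: $\Lambda-\chi$; to $V^*_{-a}$: $\chi$; to $U_a^*$: $g/\Lambda-\chi$ |

The process starts in $U_+$ or $V_+$ with equal probability. Substitution shows that Eq. (12) holds for arbitrary $v_a(t)\in[0,g]$ and $\chi(t)\in[0,g/\Lambda]$.

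For $g=0$ this is the familiar one-way cycle on four states, a telegraph signal with two-stage waiting times, and Eq. (14) is immediate. For $g>0$ we must choose $v_a$ and $\chi$ to enforce Eq. (14).

*Choice of the rates.* Define

$$I(t)=\int_0^te^{-g\Lambda(t-s)}\,\omega\sin\omega s\,ds,\qquad m=e^{-\kappa t}\cos\omega t,$$

$$A_1=e^{-\kappa t}(\cos\omega t-\Lambda I),\qquad A_2=e^{-\kappa t}(\omega\sin\omega t+\kappa\Lambda I).$$

Differentiation gives

$$\dot m=-\kappa A_1-A_2,\qquad \dot A_1+\dot A_2=2\omega^2m-(\omega^2+\kappa)(A_1+A_2)-gA_2 . \tag{16}$$

Let $h$ be the solution of the Lipschitz equation

$$\dot h=1-(\omega^2+\kappa)h-\mu/\Lambda,\qquad\mu=\max(\omega^2h,|A_2|),\qquad h(0)=0. \tag{17}$$

Multiply all occupation probabilities by $e^{(\Gamma+g)t}$. The unstarred states then have total weight $1$, and the starred states have total weight $T=\frac12(e^{2gt}-1)$. We prescribe the weights $\ell$ and the rates $v_a$ by

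$$\ell(V_a)=\tfrac14\left[1+g\Lambda h+a(A_1+A_2)\right],\qquad \ell(U_a)+\ell(V_a)=\tfrac12(1+am),$$

$$v_a\,\ell(V_a)=\tfrac g4(\mu+aA_2).$$

Rates $v_a\in[0,g]$ satisfying the last equation exist if

$$|A_2|\le\mu\le1+g\Lambda h-|A_1| . \tag{18}$$

By Eqs. (16) and (17), these weights solve the master equation

$$\dot\ell(V_a)=\omega^2\ell(U_a)-(\kappa+v_a)\ell(V_a),\qquad\dot\ell(U_a)=(\kappa+v_{-a})\ell(V_{-a})-\omega^2\ell(U_a)$$

with the correct initial values, so they are the actual weights. The unstarred states contribute $e^{-(\Gamma+g)t}m=e^{-\Gamma t}c(t)$ to $\langle\sigma\rangle$, which is all of it. The starred states therefore contribute zero, and $\langle\sigma\beta\rangle=0$.

The total weight $H$ of $V_\pm^*$ obeys

$$\dot H=-2(1-\chi)H+(\Lambda-g/\Lambda)T+g\mu/2,\qquad H(0)=0 .$$

The condition $\langle y\rangle=0$ reads $H=\frac12(T-gh)$. By Eq. (17), this function solves the equation for $H$ exactly when

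$$\chi\,(2T-2gh)=\frac g\Lambda\left[2T-g(\mu+\kappa\Lambda h)\right].$$

Such a $\chi\in[0,g/\Lambda]$ exists if

$$\omega^2h\le\mu\le2T/g-\kappa\Lambda h . \tag{19}$$

*Positivity of the rates.* The lower bounds in Eqs. (18) and (19) hold by the definition of $\mu$. We now prove the upper bounds, using $g\le0.1$.

Put $x=\omega t$. Integration by parts writes $I$ as $1-\cos x$ minus a weighted average of earlier values of that function, with total weight at most one. Since $1-\cos x\le0.73x$,

$$I\le1-\cos x\le\tfrac34t,\qquad|I|\le\min\left(2,\ \tfrac34t,\ \tfrac12\omega^2t^2\right).$$

Also $I\ge0$ for $x\le\pi$. With $e^{\kappa t}\ge\max(1+\kappa t,\ 2.44t)$ we obtain

$$|A_2|\le\omega^2t\left(1+\tfrac12\kappa\Lambda t\right)e^{-\kappa t}\le\omega^2t,\qquad|A_2|\le1.76\,t\,e^{-\kappa t}<1 .$$

The second bound gives $\dot h>0$ wherever $h=0$, so $h\ge0$. Then $\dot h\le1-2\kappa h$, which implies $h\le t$ and $\mu\le\omega^2t$. These in turn give $\dot h\ge1-3t$. Hence

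$$0\le\kappa h\le\tfrac12\left(1-e^{-2\kappa t}\right),\qquad h\ge t-\tfrac32t^2 . \tag{20}$$

Moreover $\mu+\kappa\Lambda h\le2t\le2T/g$, which proves Eq. (19).

The upper bound in Eq. (18) is equivalent to the pair

$$|A_1|+\kappa h\le1,\qquad|A_1|+|A_2|\le1+g\Lambda h . \tag{21}$$

For $x\ge\pi$ both follow from Eq. (20) and $|A_1|+|A_2|\le6.3\,e^{-2.8}<\frac12$. For $x\le\pi$ we have $A_2\ge0$, and four estimates suffice.

1. By Eq. (20), $A_1\le e^{-\kappa t}\le\frac12(1+e^{-2\kappa t})\le1-\kappa h$.
2. We have $-A_1\le e^{-\kappa t}[(1+\Lambda)(1-\cos x)-1]\le e^{-\kappa t}(1.6t-1)<0.38<1-\kappa h$.
3. We have $A_2-A_1\le e^{-\kappa t}[\omega-1+3.1(1-\cos x)]\le e^{-\kappa t}(0.01+2.33t)\le1$.
4. We have $A_1+A_2\le e^{-\kappa t}(1+\kappa t+g\Lambda t)$. For $t\ge\frac12$ this is at most $1$, because $g\Lambda\le\kappa^2t/2$. For $t\le\frac12$ it is at most $1+g\Lambda h$, because $e^{-\kappa t}(1+\kappa t)\le1-0.24t^2$ while $g\Lambda t\le g\Lambda h+0.17t^2$.

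This proves Eq. (21), so the correlations at $\lambda=\lambda_c$ and $r=1$ are classical.

We now restore units and raise $\lambda$. The flavor-changing rates are at most $j=\lambda_c+g+\frac12(\lambda-\lambda_c)$. By Eq. (15), the correlations with $CP$ violation are classical for

$$\lambda_c\le\lambda\le\lambda_+\equiv\frac{2(\Gamma-g)}{\bar r-1}-\lambda_c-2g, \tag{22}$$

where $\lambda_+=\infty$ if $r=1$.

### D. A classical process for $K$ mesons

Let $0<\omega\le g$ and $\lambda=g$, and choose units with $g=1$. We again use four starred states, now with $\beta=1$, with $y=-2$ on $U_a^*$ and $y=2$ on $V^*_a$. The jumps $U_a^*\to V_a^*$ and $V_a^*\to U^*_{-a}$ have rate $1+\omega^2/4$. The jump $V_a^*\to V^*_{-a}$ has rate $1-\omega^2/4$. These states satisfy Eq. (12).

We add states $D_k$, $k=0,1,\dots$, with flavor $a=(-1)^k$ and $y=0$. The process starts in $D_0$. From $D_k$ it jumps to $V_a^*$, $U_a^*$, $U^*_{-a}$ and $V^*_{-a}$ at the respective rates

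$$\frac\nu2+\frac{\omega^2}8,\qquad\frac\nu2-\frac{\omega^2}8,\qquad\frac\phi2+\frac{\omega^2}8,\qquad\frac\phi2-\frac{\omega^2}8,$$

and to $D_{k+1}$ at rate $\eta$. With $x=\omega t-k\pi$, $f=\frac\omega4\sin x$ and $M=1+f$, the parameters of $D_k$ are as follows.

| Range | $\beta$ | $\nu$ | $\phi$ | $\eta$ |
|---|---|---|---|---|
| $x<0$ | $0$ | $\frac12$ | $\frac12$ | $0$ |
| $0\le x\le\pi$ | $1-\frac{1+\cos x}{2M}$ | $\frac{3-(1+\omega^2)\cos x+4f}{4M}$ | $\frac{3-\cos x-4f}{4M}$ | $\frac{2f}{M}$ |
| $x>\pi$ | $1$ | $1$ | $1$ | $0$ |

The function $\beta$ is continuous and lies in $[0,1]$. All rates are nonnegative because $\nu,\phi\ge\frac14$. For $\phi$ this follows from $\cos x+5f\le\sqrt{41}/4<2$.

In each range $\phi+\eta=\frac12(1+\beta)$, which is the second condition in Eq. (12). The terms $\pm\omega^2/8$ give the third. The first is equivalent to $\mathcal L(1-\beta)=-(1-\beta)$, and is immediate in the outer ranges. In the middle range it follows from

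$$\nu+\phi+\eta=1+\beta-\dot M/M,\qquad\frac d{dt}\left[M(1-\beta)\right]=-M\eta . \tag{23}$$

The classes $U^*_\pm$ and $V^*_\pm$ receive equal inflows and exchange population at equal rates, so $\langle y\rangle=0$.

Next multiply the probabilities by $e^{(\Gamma+1)t}$. By Eq. (23) and induction on $k$, for $0\le x\le\pi$ the weights of $D_k$ and $D_{k+1}$ are $M$ and $\frac12(1-\cos x)$. All other occupied states have $\beta=1$. Hence

$$\langle\sigma(1-\beta)\rangle=e^{-(\Gamma+1)t}(-1)^k\cos x=e^{-\Gamma t}c(t)=\langle\sigma\rangle .$$

Thus Eq. (14) holds. After raising $\lambda$, the correlations for $r=1$ are classical for every $\lambda\ge g$.

This model also covers any single flavor observable when $r\ne1$. The correlators $C_{++}$ do not depend on $r$. For $C_{--}$ we need a process with values $0,1$ whose first and second moments are $r$ times those of the indicator of $F(t)=-$. We obtain it by multiplying the law of the nonzero paths by $r$ and giving the remaining probability to the zero path. This is possible if the probability $z$ of never changing flavor satisfies $z\ge1-1/r$.

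To bound $z$, count only decays from $D_0$ that occur before $t=\pi/2$ and before the auxiliary sign flips. This gives

$$z\ge\frac12\int_0^{\pi/2}e^{-[\Gamma+(\lambda+1)/2]t}\,dt\ge\frac{0.95}{2\Gamma+\lambda+1}. \tag{24}$$

## IV. RESULTS AND DISCUSSION

Equation (7) and the construction in Sec. III C give matching bounds.

**Result 1 ($B$ mesons).** *Let $\lambda_c=\sqrt{\Delta m^2-\Delta\Gamma^2/4}>0$, and suppose that $|\Delta\Gamma|\le\lambda_c/5$. For either initial flavor and any admissible $\lambda\le\lambda_+$, the following are equivalent:*

*(i) the correlations are classical;*

*(ii) all LGIs of all orders hold;*

*(iii) $K_3\le1$ for $Q_+$ measured at $0,t,2t$, for all small $t$;*

*(iv) $\lambda\ge\lambda_c$.*

The whole hierarchy is therefore decided by one three-time inequality. The table uses the parameters of Ref. [9], with all rates in ps$^{-1}$.

| | $\Gamma$ | $\Delta\Gamma$ | $\Delta m$ | $\lvert q/p\rvert$ | $\lambda_c$ | $\lambda_+$ | Limit on $\lambda$ from Eq. (3) |
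|---|---|---|---|---|---|---|---|
| $B_d$ | 0.658 | 0 | 0.5064 | 1.010 | 0.5064 | 64.9 | 65.5 |
| $B_s$ | 0.6645 | 0.086 | 17.757 | 1.003 | 17.757 | 189 | 220 |

For $B_d$, the short-time violation of the test used in Ref. [9], Eq. (8), ends at $\lambda=0.172$ ps$^{-1}$. The true threshold is almost three times larger. Some upper restriction on $\lambda$ is needed in Result 1, since Eq. (11) shows that violations reappear for $B_s$ above 207 ps$^{-1}$.

For kaons we use $\Gamma=5.594$, $g=5.574$, $\omega=5.293$ and $\Gamma-g=0.01955$, in units of $10^9$ s$^{-1}$ [14]. We take $|\delta|\simeq2\,{\rm Re}\,\epsilon=3.19\times10^{-3}$ [9].

**Result 2 ($K$ mesons).** *For either initial flavor:*

*(i) some three-time LGI is violated for every admissible $\lambda$;*

*(ii) for admissible $\lambda\ge|\Delta\Gamma|/2$, every LGI of any order built from $Q_+$ alone, or from $Q_-$ alone, holds;*

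*(iii) if $\delta$ is set to zero, all LGIs hold for $\lambda\ge|\Delta\Gamma|/2$, and a three-time LGI is violated for $\lambda<\Delta\Gamma^2/(4\Gamma)$.*

To prove (i), note that Eq. (8) gives a violation for

$$\lambda<\sqrt{\Gamma^2+g^2+\omega^2}-\Gamma\simeq3.91\times10^9\ {\rm s}^{-1},$$

while Eq. (11) gives one for

$$\lambda>\frac{\Gamma-g}{|\delta|}-\Gamma\simeq0.53\times10^9\ {\rm s}^{-1}.$$

The two ranges overlap, and would do so for any $|\delta|>2.1\times10^{-3}$.

For (ii), Eq. (3) implies $\lambda<26g$. Equation (24) then gives $z>0.03$, whereas $1-1/r<0.007$. Part (iii) follows from Sec. III D and Eq. (9).

Without $CP$ violation, kaons would thus have a threshold between $5.55\times10^9$ and $5.58\times10^9$ s$^{-1}$. The observed $CP$ violation removes it. The violation in Eq. (10) is at most of order $|\delta|$. It correlates the flavor of the long-lived kaon with its decay shortly afterwards, and by (ii) it survives where every inequality for a single flavor observable holds.

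Equation (8) also clarifies a point in Ref. [9]. There $K_3$ is written with an additional, nonmeasurable term, and is compared with the LG-type function $\tilde K_3=1-4P_-(t)+2P_-(2t)$. The two functions are in fact equal for every $\lambda$.

These results concern the correlators (4), that is, weak macrorealism in Halliwell's sense [6]. No-signaling in time [11], and inequalities that include signaling terms [10], test a stronger notion and can fail when all LGIs hold. The results also refer to the specific model (2), in which decoherence affects the total decay probability when $\delta\ne0$. Equation (11) depends on this feature. Finally, the values of $\lambda$ adopted in Ref. [9] lie far below the onset of every classical regime found here.

## V. CONCLUSION

We have studied the full hierarchy of Leggett-Garg inequalities for decohering neutral mesons. For $B_d$ and $B_s$ mesons, the least decoherence that removes all violations is exactly $\sqrt{\Delta m^2-\Delta\Gamma^2/4}$. At that value a classical process with at most eight living states reproduces every two-time correlator, including the effects of decay and $CP$ violation. For kaons, decoherence of strength $|\Delta\Gamma|/2$ removes all violations that involve a single flavor observable. Because of $CP$ violation, an inequality that combines flavor with decay remains violated, so the kaon correlations are nonclassical throughout the admissible range.
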